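\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eul}{\mathrm{e}}

\title{A simple FPTAS for the volume of the truncated fractional matching polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, elementary proof of the theorem of Guo and N (2025) that the volume of the truncated fractional matching polytope has a deterministic fully polynomial-time approximation scheme (FPTAS).
  For hypergraphs with degrees at most $\Delta$ and hyperedges of size at most $k$, the proof handles truncation by $[0,\frac{1+\delta}{\Delta}]$ whenever $\delta\le\frac{1}{8\Delta k}$.
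  This includes their ranges for both graphs and hypergraphs, and reaches the bound that they left open.
  The algorithm runs a three-term recursion to logarithmic depth, and its analysis uses no outside results.
\end{abstract}
\maketitle

\section{Introduction}

Volume computation is a standard example of the power of randomness.
For a convex body given by a membership oracle, a randomised algorithm approximates the volume in polynomial time \cite{DFK91}, and no deterministic algorithm can do so \cite{Ele86,BF87}.
The lower bound says nothing about explicitly given polytopes, and deterministic algorithms are now known for some that come from graphs.
Gamarnik and Smedira \cite{GS23} found a quasi-polynomial-time algorithm for a truncation of the relaxed independence polytope.
Bencs and Regts \cite{BR26} obtained polynomial time under a milder truncation, and Guo and N \cite{GN25} extended this to the following family.

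\begin{definition}[Truncated fractional matching polytope]
  Let $H=(V,E)$ be a hypergraph of maximum degree at most $\Delta$, and write $E(v)$ for the set of hyperedges containing $v$. For $\delta>0$, let
  \[
    P_{H,\delta}:=\Big\{\mathbf{x}\in\big[0,\tfrac{1+\delta}{\Delta}\big]^E \;\Big|\; \sum_{e\in E(v)}x_e\le 1\text{ for all }v\in V\Big\}.
  \]
\end{definition}

An FPTAS for the volume is a deterministic algorithm that, given $H$ and $\varepsilon\in(0,1)$, returns $\Vol(P_{H,\delta})$ up to a factor $1\pm\varepsilon$, in time polynomial in the input size and $1/\varepsilon$.
As in \cite{GN25}, the bounds $\Delta\ge2$ on the degrees and $k\ge2$ on the hyperedge sizes are constants.
We take $\delta$ to be rational.\footnote{For $0<\delta'\le\delta$ we have $P_{H,\delta'}\subseteq P_{H,\delta}\subseteq\frac{1+\delta}{1+\delta'}P_{H,\delta'}$. So rounding $\delta$ down by at most $\varepsilon/\abs{E}$ changes the volume by a factor of at most $\eul^{\varepsilon}$.}

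Guo and N gave an FPTAS for graphs when $\delta\le C/\Delta$, and for hypergraphs when $\delta\le C\Delta^{-\frac{2k-3}{k-1}}k^{-1}$, where $C>0$ is an absolute constant.
They asked whether the second bound can be raised to $C/(\Delta k)$.
We prove both of their theorems, and answer the question, with one argument.

\begin{theorem}\label{thm:main}
  Fix $\Delta,k\ge2$. For hypergraphs $H$ with degrees at most $\Delta$ and hyperedges of size at most $k$, and for $0<\delta\le\frac{1}{8\Delta k}$, the volume $\Vol(P_{H,\delta})$ has an FPTAS.
\end{theorem}

Graphs are the case $k=2$.
The explicit range proved in \cite{GN25} is $\delta\le\big(\eul^4\Delta^{\frac{2k-3}{k-1}}(k-1)\big)^{-1}$.
It lies inside ours, because $\frac{2k-3}{k-1}\ge1$ and $\eul^4(k-1)\ge8k$.

The proof in \cite{GN25} turns the volume into a polymer model by inclusion--exclusion, and regroups the polymers using a hypergraph version of broken circuits.
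It then calls on the Koteck\'y--Preiss criterion \cite{KP86}, a count of connected subgraphs \cite{BCKL13}, the algorithmic cluster expansion \cite{JKP20}, and an exact volume algorithm \cite{Law91}.

Later work treats general systems of rarely violated constraints.
In our setting, a uniform point of the cube violates a given constraint with probability $p\le(\eul\delta)^\Delta$, and each constraint shares variables with at most $D=\Delta(k-1)$ others.
With these bounds, Barvinok's zero-freeness theorem \cite{Bar25} applies for $\delta$ of order $(\Delta k)^{-3}$; see also Mann and Waite \cite{MW25}.
The counting local lemma of Liu, Wang, Yin, Zhang, and Zhou \cite{LWYZZ26} asks only for $4\eul p(D+1)^2\le1$, which allows $\delta$ of order $k^{-2/\Delta}$.
It is stated for finite domains, with the logarithm of the domain size in the exponent of the run-time, so a direct discretisation takes quasi-polynomial time.
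We expect that its proof can be adapted to give an FPTAS in that wider range.
Such a proof would again regroup inclusion--exclusion, now by canonical $2$-trees, and would need a count of $2$-trees, the conditional local lemma, and a routine for volumes in small dimension.

Of all these ingredients we keep only the last, and bisection suffices for it.
The idea is that a variable at distance at least $\delta$ from the top of its interval satisfies all of its constraints on its own.
Splitting one interval at that point gives a recursion with three non-negative terms, for ratios that lie in $[0,1]$.
The main term has fewer constraints left to deal with.
The other two have at most $k-1$ more, but carry a weight of $O(1/k)$.
One induction then shows that errors decay exponentially with the depth.

Several of the ideas have earlier sources.
The removal of vertices of small degree, the reflection of the variables, and the observation that a violation forces all of its variables near the top are from \cite{GN25}.
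Truncating a recursion for ratios is the correlation decay method of Weitz \cite{Wei06} and of Bandyopadhyay and Gamarnik \cite{BG08}, which \cite{GS23} applied to a discretised polytope.
Our splitting identity is a continuous analogue of the deletion--contraction identity for monotone formulas and hypergraph independent sets, used by Liu and Lu \cite{LL15} and by Galvin, McKinley, Perkins, Sarantis, and Tetali \cite{GMPST22}.
The induction in \cite{GMPST22} also pays a constant factor for each constraint meeting a set of variables, and exponential weights of this kind go back at least to Gruber and Kunz \cite{GK71}.

Section~\ref{sec:decay} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} comments on the run-time and on the limits of the method.

\section{Correlation decay}\label{sec:decay}

We begin with a change of variables.
The constraint at a vertex of degree less than $\Delta$ always holds, since $(\Delta-1)\frac{1+\delta}{\Delta}<1$.
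Delete these vertices, keeping each hyperedge as a separate variable even if it becomes empty or equal to another.
Now $\abs{E(v)}=\Delta$ for all $v\in V$. Put
\[
  y_e:=\frac1\delta\Big(\frac{1+\delta}{\Delta}-x_e\Big)
  \qquad\text{and}\qquad
  a:=\frac{1+\delta}{\Delta\delta}-1\ge 8k-1\ge7k.
\]
Then $y_e$ ranges over $[0,1+a]$, and the constraint at $v$ becomes
\[
  C_v:\qquad\sum_{e\in E(v)}y_e\ge1.
\]

\begin{definition}[Partial volumes]
  For disjoint $S,U\subseteq E$, let
  \[
    Z(S,U):=\Vol\big\{\mathbf{y}\in[0,1]^S\times[0,1+a]^U \;\big|\; C_v\text{ holds whenever }E(v)\subseteq S\cup U\big\},
  \]
  with $Z(\emptyset,\emptyset)=1$, and let $R(S,U):=Z(S,U)/Z(\emptyset,U)$.
  Let $\partial(S,U)$ be the set of vertices $v$ such that $E(v)$ is contained in $S\cup U$ and meets both $S$ and $U$.
\end{definition}

The ratio is well defined, as the cube $[1,1+a]^U$ shows that $Z(\emptyset,U)>0$.
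We write $S+e$ for $S\cup\{e\}$ and $U-e$ for $U\setminus\{e\}$.

\begin{lemma}\label{lem:recursion}
  Let $S,U\subseteq E$ be disjoint.
  Then $0\le R(S,U)\le1$, and $R(S,U)=Z(S,\emptyset)$ if $\partial(S,U)=\emptyset$.
  Moreover, for every $e\in U$,
  \begin{equation}\label{eqn:recursion}
    R(S,U)=\frac{a\,R(S,U-e)+R(S+e,U-e)}{a+R(\{e\},U-e)}.
  \end{equation}
\end{lemma}
\begin{proof}
  Without the constraints at $\partial(S,U)$, the set measured by $Z(S,U)$ is a product of volume $Z(S,\emptyset)Z(\emptyset,U)$.
  Hence $R(S,U)\le Z(S,\emptyset)\le1$, and the first inequality is an equality if $\partial(S,U)=\emptyset$.

  Next, split the range of $y_e$ into $(1,1+a]$ and $[0,1]$.
  On the first part, every constraint involving $y_e$ holds. Therefore
  \begin{equation}\label{eqn:split}
    Z(S,U)=a\,Z(S,U-e)+Z(S+e,U-e).
  \end{equation}
  Apply this identity to both $Z(S,U)$ and $Z(\emptyset,U)$, and divide each by $Z(\emptyset,U-e)$, to get \eqref{eqn:recursion}.
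\end{proof}

Let $E=\{e_1,\dots,e_m\}$ with $m\ge1$, and let $E_i:=\{e_1,\dots,e_i\}$.
By \eqref{eqn:split} with $S=\emptyset$,
\begin{equation}\label{eqn:product}
  \Vol(P_{H,\delta})=\delta^m Z(\emptyset,E)
  =\delta^m\prod_{i=1}^m\frac{Z(\emptyset,E_i)}{Z(\emptyset,E_{i-1})}
  =\delta^m\prod_{i=1}^m\big(a+R(\{e_i\},E_{i-1})\big).
\end{equation}
So it is enough to approximate the ratios additively.

\subsection{Volumes in small dimension}

We will apply \eqref{eqn:recursion} until $\partial(S,U)$ is empty or a depth limit is reached.
In the first case we need $Z(S,\emptyset)$, and we can afford time exponential in $\abs{S}$.
In the rest of this section, implied constants may depend on $\Delta$ and $k$.

\begin{lemma}\label{lem:small}
  Given $S\subseteq E$, the constraints $C_v$ with $E(v)\subseteq S$, and $\eta\in(0,1)$, one can compute a non-negative rational within $\eta$ of $Z(S,\emptyset)$ in time polynomial in $2^{\abs{S}}/\eta$.
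\end{lemma}
\begin{proof}
  On a box $B\subseteq[0,1]^S$, the sum in a constraint $C_v$ ranges over an interval $[\alpha,\beta]$.
  Call $C_v$ \emph{undecided} on $B$ if $\alpha<1<\beta$, and let $u(B)\le k\abs{S}$ be the number of undecided constraints.
  A decided constraint either holds on all of $B$ or fails on almost all of $B$, and it stays decided on sub-boxes.

  Start with the single box $[0,1]^S$.
  In each round, for every box $B$ with $u(B)>0$, choose an undecided constraint and halve $B$ along each of its $\Delta$ variables.
  Among the $2^\Delta$ pieces, the chosen sum has range $[\alpha,\frac{\alpha+\beta}{2}]$ on the lowest and $[\frac{\alpha+\beta}{2},\beta]$ on the highest.
  So $u$ drops on at least one piece, and rises on none.
  Each round therefore multiplies
  \[
    \Phi:=\sum_{B:\,u(B)>0}2^{u(B)}\Vol(B)
  \]
  by at most $1-2^{-\Delta-1}$.
  Initially $\Phi\le2^{k\abs{S}}$.
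  After $t=\lceil2^{\Delta+1}(k\abs{S}+\ln\frac1\eta)\rceil$ rounds, the boxes with $u(B)>0$ thus have total volume at most $\Phi\le\eta$.
  Return the total volume of the boxes on which all constraints hold everywhere.
  There are at most $2^{\Delta t}$ boxes, with endpoints that are multiples of $2^{-t}$, which gives the run-time.
\end{proof}

\subsection{Verifying the decay of errors}

Let
\[
  \theta:=1-\frac1{7k}\qquad\text{and}\qquad\xi:=\frac{k}{k-1},
\]
so that $1<\xi\le2$ and $\xi^{k-1}<3$.
Fix orderings of $V$ and $E$.
For an integer $L\ge0$, define the estimate $R_L(S,U)$ by the first rule below that applies.
\begin{enumerate}
  \item If $L=0$, return $0$.
  \item If $\partial(S,U)=\emptyset$, return the approximation of $Z(S,\emptyset)$ from Lemma~\ref{lem:small} with $\eta=\theta^L$.
  \item Take the first $v\in\partial(S,U)$ and the first $e\in E(v)\cap U$. Return the right-hand side of \eqref{eqn:recursion} with $R_{L-1}$ in place of $R$.
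\end{enumerate}
All estimates are non-negative, so every denominator is at least $a$.

\begin{lemma}\label{lem:decay}
  For all disjoint $S,U\subseteq E$ and all $L\ge0$,
  \[
    \abs{R_L(S,U)-R(S,U)}\le\theta^L\xi^{\abs{\partial(S,U)}}.
  \]
\end{lemma}
\begin{proof}
  We use induction on $L$.
  Under the first two rules, the bound follows from Lemmas~\ref{lem:recursion} and~\ref{lem:small}.
  Under the third, let $b:=\abs{\partial(S,U)}$.
  Viewing $e$ as a set of at most $k$ vertices, we have $v\in e\cap\partial(S,U)$ and
  \[
    \partial(S,U-e)\subseteq\partial(S,U)\setminus\{v\},\qquad
    \partial(S+e,U-e)\subseteq\partial(S,U)\cup e,\qquad
    \partial(\{e\},U-e)\subseteq e.
  \]
  So the first of these sets has size at most $b-1$, and the other two have size at most $b+k-1$.

  Let $r_1,r_2,r_3$ be the values of $R$ at these three pairs, and let $\hat r_1,\hat r_2,\hat r_3$ be the values of $R_{L-1}$.
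  Write $r:=R(S,U)$. By \eqref{eqn:recursion} we have $r(a+r_3)=ar_1+r_2$, and so
  \[
    R_L(S,U)-r=\frac{a(\hat r_1-r_1)+(\hat r_2-r_2)-r(\hat r_3-r_3)}{a+\hat r_3}.
  \]
  Since $0\le r\le1$, $\hat r_3\ge0$ and $a\ge7k$, the induction hypothesis gives
  \[
    \abs{R_L(S,U)-r}
    \le\theta^{L-1}\Big(\xi^{b-1}+\frac2a\,\xi^{b+k-1}\Big)
    \le\theta^{L-1}\xi^b\Big(1-\frac1k+\frac6{7k}\Big)
    =\theta^L\xi^b.\qedhere
  \]
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 2}}

It remains to choose the depth.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $L:=\lceil7k\ln(2m/\varepsilon)\rceil$, so that $\theta^L\le\frac{\varepsilon}{2m}$, and output
  \[
    \delta^m\prod_{i=1}^m\big(a+R_L(\{e_i\},E_{i-1})\big).
  \]
  As $\partial(\{e_i\},E_{i-1})\subseteq e_i$, Lemma~\ref{lem:decay} shows that the $i$th factor differs from the one in \eqref{eqn:product} by at most $\theta^L\xi^k\le6\theta^L$.
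  The true factor is at least $a\ge6$, so the relative error is at most $\frac{\varepsilon}{2m}$.
  The output divided by $\Vol(P_{H,\delta})$ therefore lies between $(1-\frac{\varepsilon}{2m})^m\ge1-\varepsilon$ and $(1+\frac{\varepsilon}{2m})^m\le1+\varepsilon$.

  Each factor is computed on a ternary tree of depth at most $L$.
  Every call to Lemma~\ref{lem:small} has $\abs{S}\le L+1$ and $\eta\ge\theta^L$, so it takes time $2^{O(L)}$.
  The factor is an arithmetic formula of size $O(3^L)$ in $a$ and the results of these calls.
  Its exact evaluation thus involves rationals whose length is at most $2^{O(L)}$ times that of $a$.
  Since $2^{O(L)}=(2m/\varepsilon)^{O(1)}$, the total run-time is polynomial.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not optimised the run-time.
The recursion makes $(2m/\varepsilon)^{O(k)}$ calls, with an absolute implied constant, and $\Delta$ enters the exponent only through Lemma~\ref{lem:small}, which raises it to $O(\Delta2^\Delta k^2)$.
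We chose bisection to keep the proof self-contained.
One may instead compute $Z(S,\emptyset)$ by the exact algorithm of Lawrence \cite{Law91}, as \cite{GN25} does for its polymer weights.
The polytopes in question have $O(kL)$ defining inequalities, so the exponent then becomes $O(k^2)$, independently of $\Delta$.

The example at the end of \cite{GN25} obstructs a bound on individual polymer weights that would have given $\delta=C/(\Delta k)$.
It does not affect Lemma~\ref{lem:decay}, where the only bound on the ratios is $0\le R\le1$.
Our argument has a limit of its own: identity \eqref{eqn:split} is useful only when $a>0$, that is, when $\delta<\frac{1}{\Delta-1}$.
Beyond that point a single variable no longer guarantees a constraint at a vertex of degree $\Delta$, so this recursion does not reach the untruncated polytope.

\begin{thebibliography}{LWYZZ26}

\bibitem[Bar25]{Bar25}
A.~Barvinok. Computing the probability of intersection. arXiv:2507.10329, 2025.

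\bibitem[BCKL13]{BCKL13}
C.~Borgs, J.~Chayes, J.~Kahn, and L.~Lov\'asz. Left and right convergence of graphs with bounded degree. \emph{Random Structures Algorithms}, 42(1):1--28, 2013.

\bibitem[BF87]{BF87}
I.~B\'ar\'any and Z.~F\"uredi. Computing the volume is difficult. \emph{Discrete Comput. Geom.}, 2:319--326, 1987.

\bibitem[BG08]{BG08}
A.~Bandyopadhyay and D.~Gamarnik. Counting without sampling: asymptotics of the log-partition function for certain statistical physics models. \emph{Random Structures Algorithms}, 33(4):452--479, 2008.

\bibitem[BR26]{BR26}
F.~Bencs and G.~Regts. Approximating the volume of a truncated relaxation of the independence polytope. \emph{Discrete Comput. Geom.}, 2026. arXiv:2404.08577.

\bibitem[DFK91]{DFK91}
M.~Dyer, A.~Frieze, and R.~Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM}, 38(1):1--17, 1991.

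\bibitem[Ele86]{Ele86}
G.~Elekes. A geometric inequality and the complexity of computing volume. \emph{Discrete Comput. Geom.}, 1:289--292, 1986.

\bibitem[GK71]{GK71}
C.~Gruber and H.~Kunz. General properties of polymer systems. \emph{Comm. Math. Phys.}, 22:133--161, 1971.

\bibitem[GMPST22]{GMPST22}
D.~Galvin, G.~McKinley, W.~Perkins, M.~Sarantis, and P.~Tetali. On the zeroes of hypergraph independence polynomials. arXiv:2211.00464, 2022.

\bibitem[GN25]{GN25}
H.~Guo and V.~N. Deterministic approximation for the volume of the truncated fractional matching polytope. In \emph{ITCS}, LIPIcs 325, article 57, 2025. arXiv:2409.07283.

\bibitem[GS23]{GS23}
D.~Gamarnik and D.~Smedira. Computing the volume of a restricted independent set polytope deterministically. arXiv:2312.03906, 2023.

\bibitem[JKP20]{JKP20}
M.~Jenssen, P.~Keevash, and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.}, 49(4):681--710, 2020.

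\bibitem[KP86]{KP86}
R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 103(3):491--498, 1986.

\bibitem[Law91]{Law91}
J.~Lawrence. Polytope volume computation. \emph{Math. Comp.}, 57(195):259--271, 1991.

\bibitem[LL15]{LL15}
J.~Liu and P.~Lu. FPTAS for counting monotone CNF. In \emph{SODA}, 2015. arXiv:1311.3728.

\bibitem[LWYZZ26]{LWYZZ26}
H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang, and C.~Zhou. A counting and sampling Lov\'asz local lemma. arXiv:2608.08616, 2026.

\bibitem[MW25]{MW25}
R.~L. Mann and G.~Waite. Approximate counting in local lemma regimes. arXiv:2512.10134, 2025.

\bibitem[Wei06]{Wei06}
D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, pages 140--149, 2006.

\end{thebibliography}

\end{document}
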